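\documentclass[11pt,oneside]{amsart}
\usepackage[top=25mm, bottom=25mm, left=20mm, right=20mm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\DeclareMathOperator\dist{dist}
\DeclareMathOperator\Var{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Ergodic averages along quadratic bracket polynomials]{An elementary proof of the pointwise ergodic theorem along quadratic bracket polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a positive rational number with irrational square root. Daskalakis proved that ergodic averages along $(n\lfloor n\sqrt{k}\rfloor)_{n\in\N}$ converge almost everywhere, using the Green--Tao equidistribution theorem for nilmanifolds, a major arc asymptotic formula and Bourgain's logarithmic lemma. We give a short, self-contained proof which quotes none of these. It also yields his $L^2$ oscillation inequality and his convergence theorem on $L^p$, $2\le p<\infty$, for $\sigma$-finite systems. The exponential sums are handled by one differencing step and the norm form of $\Q(\sqrt{k})$, and the oscillation inequality is reduced to the classical maximal ergodic theorem.
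\end{abstract}
\maketitle

\section{Introduction}
This note gives a new proof of the theorem of Daskalakis \cite{Das} on ergodic averages along $(n\lfloor n\sqrt{k}\rfloor)_{n\in\N}$, see Theorem~\ref{Main}. We start with some background.

\subsection{Introductory remarks}
Since the work of Bourgain \cite{Bourgain}, pointwise ergodic theorems along sparse sequences have been approached through the associated exponential sums. For our sequence these are
\begin{equation}\label{mdef}
m_N(\xi)\coloneqq\frac1N\sum_{n=1}^Ne\big(\xi n\lfloor n\sqrt{k}\rfloor\big).
\end{equation}
For the squares the corresponding sums are large only near rationals, whereas \eqref{mdef} can also be large near the irrational points $(a+b\sqrt{k})/q$. This was known in qualitative form from the work of H{\aa}land \cite{Hal}. Neale \cite{Neale} built a circle method around these frequencies for $k=2$, basing it on the theorem of Green and Tao \cite{GT} on polynomial orbits on nilmanifolds. The recent estimates of Younis \cite{Younis} for other bracket quadratics rest on the same theorem.

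The only earlier proof of Theorem~\ref{Main} that we know of is the one in \cite{Das}, and it has three parts. The minor arcs are treated by two applications of the Green--Tao theorem, on the Heisenberg nilmanifold and on a subnilmanifold. On the major arcs, $m_N$ is approximated by the product of a double Gauss sum and two oscillatory integrals, each of which is then estimated. Finally, the problem is transferred to $\Z$, and a chain of approximations reduces it to Bourgain's logarithmic lemma \cite[Lemma~4.13]{Bourgain} on $\R$. We replace each part by a direct argument. Beyond Dirichlet's approximation theorem and basic Fourier series, we use only the four textbook facts stated in Section~\ref{notation}.

\subsection{Statement of results}
By a \emph{system} we mean a $\sigma$-finite measure space $(X,\mathcal B,\mu)$ with an invertible measure-preserving transformation $T$. Throughout, $k$ is a positive rational with $\sqrt{k}\notin\Q$, and for $t\ge1$ we write
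\[
A_tf(x)\coloneqq\frac1{\lfloor t\rfloor}\sum_{1\le n\le t}f\big(T^{n\lfloor n\sqrt{k}\rfloor}x\big).
\]
The following three theorems are the main results of \cite{Das}.

\begin{theorem}[Pointwise ergodic theorem]\label{Main}
If $\mu(X)=1$ and $f\in L^\infty(X)$, then $A_Nf$ converges almost everywhere as $N\to\infty$.
\end{theorem}

For integers $0\le I_0<\dots<I_J$ and functions $(F_n)_{n\ge0}$ on $X$, put
\[
O_{I,J}(F_n)\coloneqq\Big(\sum_{j=0}^{J-1}\max_{I_j\le n<I_{j+1}}|F_n-F_{I_j}|^2\Big)^{1/2}.
\]

\begin{theorem}[Oscillation inequality]\label{osc}
For each $\lambda\in(1,2]$ there is a constant $C=C(k,\lambda)$ such that
\[
\|O_{I,J}(A_{\lambda^n}f)\|_{L^2(X)}\le C\|f\|_{L^2(X)}
\]
for every system, every $f\in L^2(X)$, every $J\in\N$ and all integers $0\le I_0<\dots<I_J$.
\end{theorem}

\begin{theorem}\label{stronger}
In every system, $A_Nf$ converges almost everywhere whenever $f\in L^p(X)$ and $2\le p<\infty$.
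\end{theorem}

Theorem~\ref{stronger} contains Theorem~\ref{Main}, and it follows from Theorem~\ref{osc} by a standard argument, which we recall. Let $f\in L^2(X)$. If $(A_{\lambda^n}f)_n$ diverged on a set of positive measure, there would be an $\varepsilon>0$ and a set $E$ with $0<\mu(E)<\infty$ on which $\sup_{n>i}|A_{\lambda^n}f-A_{\lambda^i}f|>\varepsilon$ for every $i$. We could then choose $I_0<I_1<\dotsb$ successively so that each maximum in $O_{I,J}(A_{\lambda^n}f)$ exceeds $\varepsilon^2$ on at least half of $E$. This gives $\|O_{I,J}(A_{\lambda^n}f)\|_{L^2(X)}^2\ge J\varepsilon^2\mu(E)/2$, which is impossible for large $J$. So $A_{\lambda^n}f$ converges almost everywhere.

If $f\ge0$, comparing $N$ with the neighbouring powers of $\lambda$ now gives $\limsup_N A_Nf\le\lambda^2\liminf_N A_Nf<\infty$ almost everywhere. Letting $\lambda\to1$ along a sequence, and using linearity, we obtain the case $p=2$. Finally, if $f\in L^p(X)$ with $2<p<\infty$ and $\varepsilon>0$, then $f1_{\{|f|>\varepsilon\}}$ lies in $L^2(X)$, and its averages differ from those of $f$ by at most $\varepsilon$.

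\subsection{Strategy}
We never compute a main term for $m_N$. We only determine where $m_N$ can change from one scale to the next. Roughly speaking, Proposition~\ref{input} says that if $M\simeq N$ are large and $|m_M(\xi)-m_N(\xi)|\ge\delta$, then the distance from $\xi$ to a fixed set of $\delta^{-O(1)}$ frequencies is $N^{-2}$, up to a factor $\delta^{-O(1)}$ in either direction.

\subsubsection{Major arc estimates}
The lower bound on this distance needs only that $m_N$ converges, at a polynomial rate, at each point $(a+b\sqrt{k})/q$. As in \cite{Neale,Das}, we expand $\{n\sqrt{k}\}^2$, an observation attributed to Ruzsa, see \cite[Section~1.2]{Younis}. The value and the size of the limit play no role.

\subsubsection{Minor arc estimates}
For the upper bound we difference once. Differencing of bracket polynomials has been used before, for instance in \cite{Hal,GTM}. The point here is what follows it. Each of many shifts $h$ gives an approximation $\xi\approx z_h/w_h$ with $z_h,w_h\in\Z+\Z\sqrt{k}$. The determinants $z_hw_{h'}-z_{h'}w_h$ have norm too small to be nonzero, so all these approximations coincide. A large shift shows that the common value is very close to $\xi$, and two nearby shifts show that it has small height.

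\subsubsection{Oscillation estimates}
We split the increments of $m_{\lfloor\lambda^n\rfloor}$ according to their size. By Proposition~\ref{input}, at a given $\xi$ only $O(s)$ increments have size about $2^{-s}$. Up to a square function, their partial sums are therefore nested spectral projections applied to one function of small norm. We prove the required maximal inequality for these projections, a special case of Bourgain's lemma, directly. Our model is Lacey's argument for rational frequencies \cite{Lacey}, see also \cite{KMT}, which uses the Rademacher--Menshov inequality at small scales and periodicity at large ones. In place of periodicity we take the product with a group rotation. The passage from maximal to oscillation inequalities for projections is well known, see \cite{MSW,Krause,Das}.

\medskip
Sections~\ref{notation} and~\ref{setup} contain preliminaries. The two exponential sum estimates are proved in Sections~\ref{major} and~\ref{minor} and combined in Section~\ref{inputsection}. Section~\ref{oscsection} proves Theorem~\ref{osc}.

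\subsection{Further directions}
It is asked in \cite{Das} whether $\sqrt{k}$ can be replaced by an arbitrary real number, and what happens for $p<2$. We do not settle either question. Our exponential sum estimates use that $k$ is rational, and the rough multipliers of Section~\ref{oscsection} are suited only to $L^2$.

\section{Notation}\label{notation}
We write $\alpha\coloneqq\sqrt{k}$, $k=k_1/k_2$ with $k_1,k_2\in\N$, and $\omega(n)\coloneqq n\lfloor n\alpha\rfloor$. As usual, $e(x)=e^{2\pi ix}$, $\T=\R/\Z$, $\{x\}$ is the fractional part of $x$, and $\|x\|$ is its distance to $\Z$. For finite $\Theta\subset\T$ we put $\dist(\xi,\Theta)=\min_{\theta\in\Theta}\|\xi-\theta\|$. We let $[t]=[1,t]\cap\Z$, and $\E$ denotes an average over a finite set. The total variation of a function $F$ on the circle $\T$ is $\Var(F)$. Constants implied by $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on $k$, and in Section~\ref{oscsection} also on $\lambda$, but on nothing else. We use the following classical results.

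\smallskip\noindent\emph{Van der Corput's inequality.} If $|u_n|\le1$ for all $n\in\N$ and $1\le L\le N$ are integers, then
\begin{equation}\label{vdc}
\big|\E_{n\in[N]}u_n\big|^2\lesssim\E_{h\in[L]}\big|\E_{n\in[N]}u_{n+h}\overline{u_n}\big|+\frac1L+\frac LN.
\end{equation}

\noindent\emph{The maximal ergodic theorem.} In every system,
\begin{equation}\label{met}
\big\|\sup_{N\in\N}\E_{n\in[N]}|f\circ T^n|\big\|_2\lesssim\|f\|_2.
\end{equation}

\noindent\emph{The Rademacher--Menshov inequality.} If $g_1,\dots,g_J\in L^2(X)$ are pairwise orthogonal, then
\begin{equation}\label{rm}
\big\|\max_{n\in[J]}|g_1+\dots+g_n|\big\|_2\lesssim\log(J+1)\,\|g_1+\dots+g_J\|_2.
\end{equation}

\noindent\emph{The spectral theorem.} There is a $*$-homomorphism $m\mapsto T[m]$ from bounded Borel functions on $\T$ to operators on $L^2(X)$ such that $T[e(n\,\cdot)]f=f\circ T^n$ and $\|T[m]f\|_2^2=\int_\T|m|^2\,d\nu_f$, where $\nu_f$ is a positive measure of mass $\|f\|_2^2$. In particular $A_N=T[m_N]$, and for any bounded Borel functions $\rho_n$ we have
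\begin{equation}\label{square}
\sum_n\|T[\rho_n]f\|_2^2\le\Big(\sup_{\xi\in\T}\sum_n|\rho_n(\xi)|^2\Big)\|f\|_2^2.
\end{equation}

\section{Setting up the circle method}\label{setup}
For $H\in\N$, the frequencies of height at most $H$ are
\[
\Theta_H\coloneqq\Big\{\frac{a+b\alpha}{q}\bmod1:\ q\in[H],\ a,b\in\Z,\ |b|\le H\Big\}\subset\T.
\]
There are at most $3H^3$ of them. Let $\Lambda\coloneqq\Z+\Z\alpha$, and let $(u+v\alpha)^*\coloneqq u-v\alpha$ denote conjugation in the field $\Q(\alpha)$. Since $\alpha$ is irrational and $k_2\alpha^2\in\Z$, for $z,w\in\Lambda$ we have
\begin{equation}\label{norm}
k_2zw\in\Lambda,\qquad\text{and}\qquad k_2zz^*\in\Z\setminus\{0\}\quad\text{if }z\ne0.
\end{equation}
The only equidistribution result we need is a weak form of the Denjoy--Koksma estimate.

\begin{lemma}[Equidistribution of $n\alpha$]\label{equi}
If $F\colon\T\to\mathbb C$ has bounded variation, $x\in\R$ and $N\in\N$, then
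\[
\Big|\sum_{n\in[N]}F(x+n\alpha)-N\int_\T F\Big|\lesssim\Var(F)N^{1/2}.
\]
\end{lemma}
\begin{proof}
We may assume that $\int F=0$, so that $|F|\le\Var(F)$. Dirichlet's theorem gives coprime $p,q$ with $1\le q\le N^{1/2}$ and $|p-q\alpha|\le N^{-1/2}$. As $|p+q\alpha|\lesssim q$, \eqref{norm} forces $q\gtrsim N^{1/2}$.

For any $y$, the points $y+np/q$, $n\in[q]$, are the centres of $q$ arcs of length $1/q$ which tile $\T$. The point $y+n\alpha$ is within $1/q$ of the $n$th centre. Hence $F(y+n\alpha)$ differs from the mean of $F$ on the $n$th arc by at most the variation of $F$ over that arc and its two neighbours. Summing over $n$ gives $|\sum_{n\in[q]}F(y+n\alpha)|\le3\Var(F)$. To finish, split $[N]$ into $O(N^{1/2})$ blocks of length $q$ and fewer than $q$ remaining terms.
\end{proof}

\section{Major arc estimates}\label{major}
We show that very close to a point of $\Theta_H$, the sum $m_N$ is almost independent of $N$.

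\begin{proposition}[Major arc estimate]\label{majprop}
For every $H\in\N$ and $\theta\in\Theta_H$ there is a number $G(\theta)$ such that for all $N\in\N$ and $\xi\in\T$,
\[
|m_N(\xi)-G(\theta)|\lesssim H^2N^{-1/2}+N^2\|\xi-\theta\|.
\]
\end{proposition}
\begin{proof}
Since $0\le\omega(n)\le\alpha n^2$, we have $|m_N(\xi)-m_N(\theta)|\lesssim N^2\|\xi-\theta\|$. So it suffices to treat $\xi=\theta=(a+b\alpha)/q$, where $q\in[H]$ and $|b|\le H$. For $n\in\Z$ and $x\in\R$ put
\[
\Phi(n,x)\coloneqq e\Big(\frac aq\,n\lfloor x\rfloor+\frac b{2q}\big(kn^2+\lfloor x\rfloor^2-\{x\}^2\big)\Big).
\]
Expanding $\{n\alpha\}^2=(n\alpha-\lfloor n\alpha\rfloor)^2$ shows that $e(\theta\omega(n))=\Phi(n,n\alpha)$. Moreover, $\Phi$ has period $R\coloneqq2qk_2$ in each variable. Thus, for $r\in[R]$, the formula $F_r(y)\coloneqq\Phi(r,Ry)$ defines a function on $\T$. It has at most $R$ jumps and derivative $O(|b|)$ between them, so $\Var(F_r)\lesssim H$.

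For $n=r+Rt$ we have $e(\theta\omega(n))=F_r(r\alpha/R+t\alpha)$. There are $N/R+O(1)$ such $n$ in $[N]$, so by Lemma~\ref{equi} they contribute $(N/R)\int F_r+O(HN^{1/2})$ to $Nm_N(\theta)$. Summing over $r$ proves the claim with $G(\theta)=\E_{r\in[R]}\int F_r$.
\end{proof}

\section{Minor arc estimates}\label{minor}
In this section and the next, $D$ is an integer with $D\ge D_0$, where $D_0=D_0(k)$ is a sufficiently large integer. We state the minor arc estimate in inverse form.

\begin{proposition}[Minor arc estimate]\label{minprop}
If $N\ge D^{21}$ and $|m_N(\xi)|\ge D^{-1}$, then $\dist(\xi,\Theta_{D^{20}})\le D^{20}N^{-2}$.
\end{proposition}

Differencing will produce bracket linear phases, so we treat those first.

\begin{lemma}[Bracket linear sums]\label{linear}
Let $N\ge D^{21}$ be an integer, let $\beta,\gamma\in\R$, and let $\mathcal I\subseteq[0,1)$ be an interval. If
\[
\big|\E_{n\in[N]}1_{\mathcal I}(\{n\alpha\})\,e(\gamma n+\beta\lfloor n\alpha\rfloor)\big|\ge D^{-3},
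\]
then there is a $z\in\Lambda$ with $|\gamma+\beta\alpha-z|\le D^4/N$ and $|\gamma-\beta\alpha-z^*|\lesssim D^7$.
\end{lemma}
\begin{proof}
Adding an integer $j$ to $\beta$ and $j\alpha$ to $z$ changes neither the hypothesis nor the conclusion, so we may assume that $0\le\beta<1$. The summand equals $F(n\alpha)e((\gamma+\beta\alpha)n)$, where $F(x)\coloneqq1_{\mathcal I}(\{x\})e(-\beta\{x\})$. We have $\Var(F)\lesssim1$, so the Fourier coefficients of $F$ satisfy $|\widehat F(v)|\lesssim(1+|v|)^{-1}$.

Let $F_0$ be the part of the Fourier series of $F$ with $|v|\le D^7$. Then $\int|F-F_0|\lesssim D^{-7/2}$ by Cauchy--Schwarz and Parseval, and $\Var(|F-F_0|)\le\Var(F)+\|F_0'\|_\infty\lesssim D^7$. By Lemma~\ref{equi},
\[
\E_{n\in[N]}|F(n\alpha)-F_0(n\alpha)|\lesssim D^{-7/2}+D^7N^{-1/2}\lesssim D^{-7/2}.
\]
So the average in the hypothesis still has modulus at least $D^{-3}/2$ when $F$ is replaced by $F_0$. The moduli of the coefficients of $F_0$ sum to $O(\log D)$. Hence for some integer $v$ with $|v|\le D^7$,
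\[
\big|\E_{n\in[N]}e\big((\gamma+\beta\alpha-v\alpha)n\big)\big|\ge D^{-4}.
\]
Summing the geometric series, we find $u\in\Z$ such that $z\coloneqq u+v\alpha$ satisfies $|\gamma+\beta\alpha-z|\le D^4/N$. Finally, $\gamma-\beta\alpha-z^*=(\gamma+\beta\alpha-z)+2\alpha(v-\beta)=O(D^7)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{minprop}]
We regard $\xi$ as a real number in $[0,1)$.

\smallskip\noindent\textbf{Step 1: Differencing.}
Let $L\coloneqq\lfloor N/D^{12}\rfloor\ge D^9$ and $c_h\coloneqq\E_{n\in[N]}e\big(\xi(\omega(n+h)-\omega(n))\big)$. By \eqref{vdc} we have $\E_{h\in[L]}|c_h|\gtrsim D^{-2}$, so the set
\[
E\coloneqq\{h\in[L]:|c_h|\ge2D^{-3}\}
\]
has at least $D^{-3}L$ elements. Fix $h\in E$. The integer $l=\lfloor(n+h)\alpha\rfloor-\lfloor n\alpha\rfloor$ equals $\lfloor h\alpha\rfloor$ if $\{n\alpha\}<1-\{h\alpha\}$, and $\lfloor h\alpha\rfloor+1$ otherwise. In both cases
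\[
\omega(n+h)-\omega(n)=ln+h\lfloor n\alpha\rfloor+hl.
\]
Therefore, for one of the two values of $l$, Lemma~\ref{linear} applies with $\gamma=\xi l$ and $\beta=\xi h$. Call the resulting element $z_h\in\Lambda$, and put $w_h\coloneqq l+h\alpha\in\Lambda$. As $\gamma+\beta\alpha=\xi w_h$ and $\gamma-\beta\alpha=\xi w_h^*$, we obtain
\begin{equation}\label{zw}
w_h\simeq h,\qquad|w_h^*|\le1,\qquad|\xi w_h-z_h|\le D^4/N,\qquad|z_h^*|\lesssim D^7.
\end{equation}

\smallskip\noindent\textbf{Step 2: The ratio $z_h/w_h$ does not depend on $h$.}
For $h,h'\in E$ consider
\[
\Delta\coloneqq k_2(z_hw_{h'}-z_{h'}w_h)=k_2(z_h-\xi w_h)w_{h'}-k_2(z_{h'}-\xi w_{h'})w_h.
\]
By \eqref{norm} and \eqref{zw}, the first expression shows that $\Delta\in\Lambda$ and $|\Delta^*|\lesssim D^7$. The second shows that $|\Delta|\lesssim D^4L/N\le D^{-8}$. Thus $|\Delta\Delta^*|\lesssim D^{-1}$, and \eqref{norm} forces $\Delta=0$. So there is a real number $\theta$ with $z_h=\theta w_h$ for all $h\in E$.

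\smallskip\noindent\textbf{Step 3: The size of $\xi-\theta$ and the height of $\theta$.}
The largest $h\in E$ satisfies $h\ge|E|\gtrsim D^{-15}N$. Using it in \eqref{zw} gives
\[
|\xi-\theta|\lesssim D^{19}N^{-2}.
\]
In particular $|\xi-\theta|\le D^{20}N^{-2}$ and $|\theta|\le2$.

By the pigeonhole principle there are $h<h'$ in $E$ with $h'-h\le2D^3$. Put $w\coloneqq w_{h'}-w_h$ and $z\coloneqq z_{h'}-z_h=\theta w$. Then $|w^*|\le2$ and $w-w^*=2(h'-h)\alpha$, so $0<|w|\lesssim D^3$. By \eqref{norm}, $q\coloneqq k_2ww^*$ is a nonzero integer with $|q|\lesssim D^3$, and $q\theta=k_2zw^*=a+b\alpha$ for some $a,b\in\Z$. Since
\[
|a+b\alpha|\le2|q|\lesssim D^3\qquad\text{and}\qquad|a-b\alpha|=k_2|z^*w|\lesssim D^{10},
\]
we have $|b|\lesssim D^{10}$. Hence $\theta=(a+b\alpha)/q$ lies in $\Theta_{D^{20}}$ modulo $1$.
\end{proof}

\section{The circle method input}\label{inputsection}
The next proposition is all that we shall use about the sums $m_N$, apart from the bound $|m_N|\le1$.

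\begin{proposition}\label{input}
Let $D\ge D_0$ and $H\coloneqq D^{20}$. If $H^5\le N\le M\le4N$ and $|m_M(\xi)-m_N(\xi)|\ge2/D$, then
\[
H^{-1}\le N^2\dist(\xi,\Theta_H)\le H.
\]
\end{proposition}
\begin{proof}
One of $|m_M(\xi)|$ and $|m_N(\xi)|$ is at least $1/D$, so Proposition~\ref{minprop} gives the upper bound. Applying Proposition~\ref{majprop} at both scales, with $\theta$ a point of $\Theta_H$ nearest to $\xi$, we get
\[
D^{-1}\lesssim H^2N^{-1/2}+N^2\dist(\xi,\Theta_H).
\]
Since $H^2N^{-1/2}\le D^{-10}$ and $D$ is large, the lower bound follows.
\end{proof}

\section{Proof of Theorem~\ref{osc}: the oscillation inequality}\label{oscsection}
Fix $\lambda\in(1,2]$ and integers $0\le I_0<\dots<I_J$. For a finite set $\Theta\subset\T$ and an integer $n\ge0$, let $\Pi_n^\Theta$ be the indicator function of
\[
\{\xi\in\T:\dist(\xi,\Theta)\le\lambda^{-2n}\}.
\]
We write $\Pi_n^\theta$ when $\Theta=\{\theta\}$. The operators $T[\Pi_n^\Theta]$ form a decreasing sequence of orthogonal projections. We first deduce Theorem~\ref{osc} from the following estimate for them, and then prove the estimate.

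\begin{proposition}[Estimates for the projections]\label{proj}
Let $H\ge2$ be an integer and $P_n\coloneqq T[\Pi_n^{\Theta_H}]$. Then for every $f\in L^2(X)$,
\begin{equation}\label{projmax}
\big\|\sup_{n\ge0}|P_nf|\big\|_2\lesssim(\log H)\|f\|_2
\end{equation}
and
\begin{equation}\label{projosc}
\|O_{I,J}(P_nf)\|_2\lesssim(\log H)\|f\|_2.
\end{equation}
\end{proposition}

\subsection{Passing to projections}
\begin{proof}[Proof of Theorem~\ref{osc} using Proposition~\ref{proj}]
The quantity $\|O_{I,J}(F_n)\|_2$ is a seminorm in the sequence $(F_n)$. It vanishes on constant sequences and is at most $2(\sum_{n<I_J}\|F_n\|_2^2)^{1/2}$.

Let $N_j\coloneqq\lfloor\lambda^j\rfloor$, so that $N_j\le N_{j+1}\le4N_j$. For $j\ge0$ and $s\in\N$ put
\[
d_j\coloneqq m_{N_{j+1}}-m_{N_j},\qquad d_{j,s}\coloneqq d_j1_{\{2^{1-s}<|d_j|\le2^{2-s}\}},\qquad b_{n,s}\coloneqq\sum_{0\le j<n}d_{j,s}.
\]
For each $n$ we have $m_{N_n}=m_1+\sum_{s\ge1}b_{n,s}$, and the series converges uniformly on $\T$. It is therefore enough to prove that
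\begin{equation}\label{goal}
\|O_{I,J}(T[b_{n,s}]f)\|_2\lesssim s^22^{-s}\|f\|_2.
\end{equation}

Fix $s$, and let $D\coloneqq2^sD_0$ and $H\coloneqq D^{20}$, so that $\log H\lesssim s$. Define $\ell(\xi)\in(0,\infty]$ by $\dist(\xi,\Theta_H)=\lambda^{-2\ell(\xi)}$. Then $\Pi_n^{\Theta_H}(\xi)=1$ exactly when $n\le\ell(\xi)$. If $d_{j,s}(\xi)\ne0$, Proposition~\ref{input} shows that either $N_j<H^5$ or $H^{-1}\le N_j^2\lambda^{-2\ell(\xi)}\le H$. Hence there is a number $1\le W\lesssim s$, independent of $\xi$, such that
\begin{equation}\label{windows}
d_{j,s}(\xi)=0\quad\text{unless}\quad j\le W\ \text{ or }\ |j-\ell(\xi)|\le W.
\end{equation}
Put $\sigma\coloneqq\sum_{j\ge0}d_{j,s}$ and $\tau\coloneqq\sum_{j>W}d_{j,s}$. Then
\[
b_{n,s}=\sigma-\tau\,\Pi_n^{\Theta_H}+\rho_n,\qquad\text{where}\quad\rho_n\coloneqq\tau\,\Pi_n^{\Theta_H}-\sum_{j\ge n}d_{j,s}.
\]
By \eqref{windows}, each of these sums has $O(s)$ nonzero terms at any given point, so $|\sigma|,|\tau|,|\rho_n|\lesssim s2^{-s}$. Also by \eqref{windows}, the two terms defining $\rho_n(\xi)$ both equal $\tau(\xi)$ if $W<n<\ell(\xi)-W$, and both vanish if $n>\ell(\xi)+W$. So $\rho_n(\xi)\ne0$ for only $O(s)$ values of $n$, and $\sum_n|\rho_n(\xi)|^2\lesssim s^34^{-s}$.

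The term $\sigma$ does not depend on $n$ and contributes no oscillation. By \eqref{projosc} and \eqref{square},
\[
\|O_{I,J}(T[b_{n,s}]f)\|_2\le\|O_{I,J}(P_nT[\tau]f)\|_2+2\Big(\sum_n\|T[\rho_n]f\|_2^2\Big)^{1/2}\lesssim\big(s^2+s^{3/2}\big)2^{-s}\|f\|_2,
\]
which gives \eqref{goal}.
\end{proof}

\subsection{The estimate for one frequency}
For a single frequency we compare spectral projections with ergodic averages, an idea that goes back to Gaposhkin \cite{Gap}.

\begin{lemma}\label{one}
For every system, every $\theta\in\T$ and every $f\in L^2(X)$, we have $\big\|\sup_{n\ge0}|T[\Pi_n^\theta]f|\big\|_2\lesssim\|f\|_2$.
\end{lemma}
\begin{proof}
Let $\kappa_n(\xi)\coloneqq\E_{y\in[\lambda^{2n}]}e(y(\xi-\theta))$. Since $|T[\kappa_n]f|\le\E_{y\in[\lambda^{2n}]}|f\circ T^y|$, the estimate with $\kappa_n$ in place of $\Pi_n^\theta$ follows from \eqref{met}. The difference $\kappa_n-\Pi_n^\theta$ vanishes at $\theta$, and elsewhere
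\[
|\kappa_n(\xi)-\Pi_n^\theta(\xi)|\lesssim\min\big(\lambda^{2n}\|\xi-\theta\|,\ (\lambda^{2n}\|\xi-\theta\|)^{-1}\big).
\]
Thus $\sum_n|\kappa_n-\Pi_n^\theta|^2\lesssim1$ on $\T$. We conclude by bounding $\sup_n|T[\kappa_n-\Pi_n^\theta]f|^2$ by the sum over $n$ and applying \eqref{square}.
\end{proof}

\subsection{The estimate for many frequencies}
At large scales the idea is as follows. Lemma~\ref{one}, applied in a product system, gives the maximal inequality once the components of $f$ near the various frequencies have been multiplied by suitable phases. Composing $f$ with a power of $T$ produces almost the same phases, and does not change the norm of its maximal function.

\begin{proof}[Proof of Proposition~\ref{proj}]
Let $K\coloneqq|\Theta_H|\le3H^3$ and $Q\coloneqq H!$. Write each $\theta\in\Theta_H$ as $(a_\theta+b_\theta\alpha)/Q$, with $a_\theta,b_\theta\in\Z$ and $|b_\theta|\le QH$. We equip the compact group $Z\coloneqq(\Z/Q\Z)\times\T$ with its Haar probability measure, and define an element $\zeta$ and characters $\chi_\theta$ of $Z$ by
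\[
\zeta\coloneqq(1,\alpha/Q),\qquad\chi_\theta(r,u)\coloneqq e(a_\theta r/Q+b_\theta u).
\]
Note that $\chi_\theta(\zeta)=e(\theta)$.

\smallskip\noindent\textbf{Step 1: Approximating the phases.}
Let $\varepsilon\coloneqq(KQH)^{-1}$, and let $z=(r,u)\in Z$ with $r\in[Q]$. Lemma~\ref{equi}, applied to the indicator of the arc of length $\varepsilon$ centred at $u$, gives a positive integer $t\lesssim\varepsilon^{-2}$ with $\|r\alpha/Q+t\alpha-u\|\le\varepsilon$. For $y=r+Qt$ we have $y\zeta=(r,r\alpha/Q+t\alpha)$ and $\chi_\theta(y\zeta)=e(y\theta)$. Consequently there is a positive integer $Y\lesssim Q\varepsilon^{-2}$ such that for every $z\in Z$, some $y\in[Y]$ satisfies
\begin{equation}\label{dense}
|e(y\theta)-\chi_\theta(z)|\le2\pi/K\qquad\text{for all }\theta\in\Theta_H.
\end{equation}
Let $n_0$ be the least positive integer with $\lambda^{2n_0}\ge KY$. As $\log Q\le H^2$, we have $n_0\lesssim H^2$.

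\smallskip\noindent\textbf{Step 2: Small scales.}
We have $P_0f=f$, and the functions $(P_{j-1}-P_j)f$ are pairwise orthogonal. So \eqref{rm} gives
\[
\big\|\max_{0\le n\le n_0}|P_nf|\big\|_2\lesssim(\log H)\|f\|_2.
\]
For $n\ge n_0$ we have $P_nf=P_nP_{n_0}f$. Hence \eqref{projmax} will follow once we show that $\|\sup_n|P_nf|\|_2\lesssim\|f\|_2$ whenever $f=P_{n_0}f$.

\smallskip\noindent\textbf{Step 3: Large scales.}
Assume that $f=P_{n_0}f$. Partition $\{\xi:\dist(\xi,\Theta_H)\le\lambda^{-2n_0}\}$ into Borel sets $B_\theta$, $\theta\in\Theta_H$, by assigning each point to a nearest frequency. Then
\begin{equation}\label{cells}
\Pi_n^{\Theta_H}=\Pi_n^\theta\quad\text{on }B_\theta,\text{ for all }n\ge0.
\end{equation}
The functions $f_\theta\coloneqq T[1_{B_\theta}]f$ are pairwise orthogonal and sum to $f$. For $z\in Z$ put $f^z\coloneqq\sum_\theta\chi_\theta(z)f_\theta$, so that $\|f^z\|_2=\|f\|_2$.

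Consider the system $X\times Z$ with the transformation $S(x,z)\coloneqq(Tx,z-\zeta)$. For $g\in L^2(X)$ we have $(g\otimes\chi_\theta)\circ S=e(-\theta)(g\circ T)\otimes\chi_\theta$, and therefore
\[
S[m](g\otimes\chi_\theta)=\big(T[m(\cdot-\theta)]g\big)\otimes\chi_\theta
\]
for every bounded Borel function $m$. Taking $m=\Pi_n^0$ and using \eqref{cells}, we see that $S[\Pi_n^0]$ maps the function $(x,z)\mapsto f^z(x)$ to the function $(x,z)\mapsto P_nf^z(x)$. Lemma~\ref{one} for $S$ thus gives
\[
\int_Z\big\|\sup_n|P_nf^z|\big\|_2^2\,dz\lesssim\|f\|_2^2.
\]
Fix $z\in Z$ with $\|\sup_n|P_nf^z|\|_2\lesssim\|f\|_2$, and choose $y\in[Y]$ as in \eqref{dense}. Then
\[
f\circ T^y=f^z+\sum_{\theta\in\Theta_H}h_\theta,\qquad\text{where}\quad h_\theta\coloneqq T\big[(e(y\,\cdot)-\chi_\theta(z))1_{B_\theta}\big]f.
\]
For $\xi\in B_\theta$ we have $y\|\xi-\theta\|\le Y\lambda^{-2n_0}\le1/K$, so \eqref{dense} gives $\|h_\theta\|_2\lesssim\|f\|_2/K$. By \eqref{cells}, $P_nh_\theta=T[\Pi_n^\theta]h_\theta$, so Lemma~\ref{one} applies to each $h_\theta$. Since composition with $T$ preserves norms and commutes with $P_n$,
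\[
\big\|\sup_n|P_nf|\big\|_2=\big\|\sup_n|P_n(f\circ T^y)|\big\|_2\lesssim\big\|\sup_n|P_nf^z|\big\|_2+\sum_{\theta\in\Theta_H}\|h_\theta\|_2\lesssim\|f\|_2.
\]
This proves \eqref{projmax}.

\smallskip\noindent\textbf{Step 4: Oscillations.}
Let $f\in L^2(X)$ be arbitrary again. The functions $g_j\coloneqq(P_{I_j}-P_{I_{j+1}})f$ are projections of $f$ onto pairwise orthogonal subspaces, and $P_nf-P_{I_j}f=P_ng_j-g_j$ for $I_j\le n<I_{j+1}$. By \eqref{projmax},
\[
\|O_{I,J}(P_nf)\|_2^2\le\sum_{j=0}^{J-1}\big\|\sup_n|P_ng_j-g_j|\big\|_2^2\lesssim(\log H)^2\sum_{j=0}^{J-1}\|g_j\|_2^2\le(\log H)^2\|f\|_2^2,
\]
which is \eqref{projosc}.
\end{proof}

This completes the proof of Theorem~\ref{osc}, and with it the proofs of Theorems~\ref{stronger} and~\ref{Main}.

\end{document}
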